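\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}

\title{A Short Proof that Taxation Characterizes Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dobzinski showed that three quantities determine the communication complexity of a truthful combinatorial auction up to a polynomial: the logarithm of the number of menus (the \emph{taxation complexity}), the cost of computing one price, and the cost of breaking ties. We give a short, self-contained proof of this characterization.

The difficult direction is the menu reconstruction theorem. Its original proof combines a halving procedure, a search over scales, random sampling, and an inductive protocol for disjointness with few intersections. We replace these by a single loop. In each phase the players check whether their menu is one of those that a few prices identify, and a doubling argument shows that there are few phases. The resulting bound does not depend on the number of items.

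For the other direction, one test valuation handles the general, subadditive and XOS domains together, and a variant handles the submodular domain. The bounds for XOS and submodular valuations improve by a factor of the number of items.
\end{abstract}

\section{Introduction}

How many bits must be exchanged in order to run a truthful mechanism? The taxation principle \cite{H79} suggests a way to approach this question. It says that the valuations of the other players fix a \emph{menu} of bundle prices for player $i$, from which he receives a most profitable bundle. So one can always run a mechanism by first finding all the menus and then breaking ties. Dobzinski \cite{D16} proved that in rich domains this is optimal up to a polynomial, and that its cost is governed by the \emph{number} of menus.

The purpose of this paper is to give a simpler proof of that theorem. The main new ingredient is combinatorial:

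\vspace{0.07in}\noindent\textbf{The idea, informally:} Start with fewer than $2^{t+1}$ menus. Repeatedly delete, all at once, every menu that can be told apart from the other remaining menus by $t$ of its prices. After $t+1$ rounds no menu is left.

\subsection*{The Setting}

There are $n\geq 2$ players and a set $M$ of $m$ items. Player $i$ holds a monotone valuation $v_i:2^M\rightarrow\mathbb R$ with $v_i(\emptyset)=0$, taken from a class $\V$. A deterministic mechanism $A$ maps the valuations to an allocation and to payments. It is \emph{truthful for $\V$} if no player can ever raise his profit (value minus payment) by acting as if he had another valuation in $\V$.

Fix the valuations $v_{-i}$ of all players but $i$. In the menu $\M$ that they \emph{present} to $i$, the price $\M(S)$ is the least payment for which $i$ can win a superset of $S$, or $\infty$ if he cannot win one. Thus menus are monotone. As in \cite{D16}, payments are normalized so that $\M(\emptyset)=0$. Let $U^i$ be the set of all menus that can be presented to $i$. We use the four measures of \cite{D16}:
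\begin{itemize}[noitemsep]
\item $cc(A)$ is the communication complexity of computing the allocation and the payments.
\item $tax(A)=\max_i\log_2|U^i|$ is the taxation complexity.
\item $price(A)$ is the communication complexity of computing $\M(S)$ from $v_{-i}$, for the worst player $i$ and bundle $S$.
\item $tie(A)$ is the communication complexity of computing the allocation when all $n$ menus are already known to everyone.
\end{itemize}
A \emph{box} is a set of valuation profiles that is a Cartesian product, with one factor per player. All we need to know about protocols is that the transcripts of a $c$-bit protocol partition any box into at most $2^c$ boxes. Appendix~\ref{app-formal} recalls this fact, the taxation principle, and the valuation classes.

\subsection*{The Characterization}

\noindent\textbf{Theorem:} If $A$ is truthful for general valuations, or for any other class that contains the XOS valuations, then
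$$
\frac{tax(A)+price(A)+tie(A)}{3}\;\leq\; cc(A)\;\leq\; tie(A)+O\big(n^3\cdot tax(A)^3\cdot price(A)^2\big).
$$
For general valuations this is \cite[Theorem 3.3]{D16}, where the upper bound is an unspecified polynomial that also involves $m$. We also recover in full the two theorems on which it rests. Section~\ref{sec-tax} proves all four bounds on the taxation complexity from \cite[Theorem 2.3]{D16}, and Section~\ref{sec-menu} proves the menu reconstruction theorem \cite[Theorem 3.1]{D16}. The separate results of \cite{D16} on value and demand queries are not treated here.

\subsection*{Earlier Work, and What is Simpler Here}

Taxation complexity underlies the separations between truthful and non-truthful auctions by Assadi et al.\ \cite{AKSW20} and by Ron et al.\ \cite{RTWZ24}. The latter use menu reconstruction as a black box. Dobzinski and Ron \cite{DR21} study the cost of computing one price in general domains. We know of no proof of the characterization other than the original one.

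\paragraph{Menu reconstruction.} The proof in \cite[Appendix E]{D16} has several nested levels. An outer loop halves the set of candidate menus by finding a bundle whose price differs from the majority price. An inner loop guesses the number of such bundles, at $m+1$ scales. For each guess the bundles are sampled at random, and Chernoff bounds yield a disjointness problem with at most $z$ intersections. This problem is solved by induction on $z$ (compare \cite{KNSW94}), using a protocol for the case $z=1$.

We keep only the innermost protocol. It is the multi-player form of an argument of Aho, Ullman and Yannakakis \cite{AUY83} and Yannakakis \cite{Y91}, and we include its proof (Lemma~\ref{lemma-boxes}). We call it at most $tax(A)+1$ times, directly on the menus. As in the induction of \cite{D16}, after a negative answer we continue inside the box of the transcript. The majority menu, the scales, the sampling and the $z$-disjointness problem are no longer needed.

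The notions that replace them come from learning theory. A set of bundles whose prices identify a menu is a \emph{teaching set} \cite{GK95}, and deleting easily taught concepts in rounds is \emph{recursive teaching} \cite{ZLHZ11}. There the parameter of interest is the size of the teaching sets, whereas we must also bound the number of rounds. Claim~\ref{claim-doubling} does this by implicitly growing a mistake tree in the sense of Littlestone \cite{L88}.

\paragraph{The lower bound.} Here the ideas are those of \cite{D16}: a fooling set in which a menu serves as a valuation, a shift by a constant, and geometrically decreasing marginal values in the submodular case. We shorten the argument in two ways. First, a large enough shift makes every monotone function XOS, so three of the four cases merge. Second, neither the XOS case nor the submodular case has to go over the bundle sizes one by one.

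\section{Counting the Menus: $tax(A)\leq cc(A)$}\label{sec-tax}

\begin{theorem}\label{thm-tax}
Let $A$ be truthful for $\V$.
\begin{enumerate}[noitemsep]
\item If $\V$ contains the XOS valuations then $tax(A)\leq cc(A)$. This covers general, subadditive and XOS valuations.
\item If $\V$ contains the submodular valuations then $tax(A)\leq d\cdot cc(A)$, where $d$ is the largest number of distinct prices in a menu.
\end{enumerate}
\end{theorem}

For XOS and submodular valuations, the bounds in \cite{D16} are $m(cc(A)+1)$ and $dm(cc(A)+1)$, with $d$ counting the prices of all menus together.

In this section we may assume that $cc(A)$ is finite. Then there are finitely many payments, and we fix an integer $H>0$ that is larger than every finite price in every menu. For any two prices $w,w'$, finite or not,
\begin{equation}\label{eq-trunc}
w'\geq \min(w,H)\quad\Longleftrightarrow\quad w'\geq w.
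\end{equation}
Fix a player $i$. A \emph{test} is a pair $(v,c)$ with $v\in\V$ and $c\in\mathbb R$. A menu $\M'$ \emph{passes} the test if $\M'(S)\geq v(S)-c$ for all $S$. By the taxation principle, this happens exactly when the profit of a player with valuation $v$ who is presented with $\M'$ is at most $c$.

\begin{lemma}\label{lemma-tests}
Suppose that every $\M\in U^i$ has a list of $q$ tests such that a menu $\M'\in U^i$ passes all of them if and only if $\M'\geq\M$ pointwise. Then $|U^i|\leq 2^{q\cdot cc(A)}$.
\end{lemma}
\begin{proof}
For each $\M$ choose a profile $v^{\M}_{-i}$ that presents it. For each test $(v,c)$ of $\M$, in order, record the transcript of an optimal protocol for $A$ on $(v,v^{\M}_{-i})$. There are at most $2^{q\cdot cc(A)}$ possible records, so it suffices to show that the record determines the menu.

Suppose that $\M$ and $\M'$ have the same record, and let $(v,c)$ be a test of $\M$. The inputs with a given transcript form a box, so $(v,v^{\M'}_{-i})$ has the same transcript as $(v,v^{\M}_{-i})$. In both, player $i$ gets the same bundle for the same payment, and hence the same profit. Since $\M$ passes the test, so does $\M'$. Therefore $\M'\geq\M$, and by symmetry $\M'=\M$.
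\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tax}]
We construct tests for a given $\M\in U^i$.

\vspace{0.07in}\noindent\textbf{XOS valuations.} Let $C=mH$, let $v(\emptyset)=0$, and let $v(S)=C+\min(\M(S),H)$ for $S\neq\emptyset$. By \eqref{eq-trunc}, a menu $\M'$ passes the single test $(v,C)$ if and only if $\M'\geq\M$.

To see that $v$ is XOS, for each $T\neq\emptyset$ let $a_T(S)=v(T)\cdot|S\cap T|/|T|$. This is an additive valuation with $a_T(T)=v(T)$. Let $S\neq\emptyset$. If $T\subseteq S$ then $a_T(S)=v(T)\leq v(S)$. Otherwise $a_T(S)\leq(1-\frac1m)(m+1)H\leq C\leq v(S)$. Hence $v=\max_T a_T$.

\vspace{0.07in}\noindent\textbf{Submodular valuations.} Let $C=2^mH$. For each price $w>0$ that appears in $\M$, possibly $w=\infty$, use the test $(v_w,\,C-\min(w,H))$, where
$$
v_w(S)=\begin{cases} C & \M(S)\geq w,\\ (1-2^{-|S|})\cdot C & \text{otherwise.}\end{cases}
$$
If $\M(S)\geq w$, then by \eqref{eq-trunc} this test requires that $\M'(S)\geq w$. For any other $S$ it requires nothing, because $v_w(S)\leq C-H$ and prices are non-negative. So $\M'$ passes all the tests if and only if $\M'\geq\M$. There are at most $d$ tests, and we pad the list with the test $(0,0)$, which every menu passes.

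It remains to check $v_w$. We have $v_w(\emptyset)=0$. The marginal value of a new item at $S$ is $0$ if $\M(S)\geq w$, and then it is $0$ at all supersets of $S$ too. Otherwise it is either $2^{-|S|-1}C$ or $2^{-|S|}C$, while at strict supersets of $S$ it is at most $2^{-|S|-1}C$. Thus $v_w$ is monotone and submodular.
\end{proof}

\paragraph{Tightness.} The factor $d$ cannot be dropped. Appendix~\ref{app-submodular} gives a mechanism for submodular valuations with $cc(A)=O(m)$ and exponential taxation complexity. This answers Open Question~1 of \cite{D16} in the negative. The example is not used elsewhere.

\vspace{0.07in} We also need the following bound. The argument is that of \cite[Proposition F.1]{D16}.

\begin{proposition}\label{prop-price}
If $A$ is truthful for a class that contains the additive valuations, then $price(A)\leq cc(A)$.
\end{proposition}
\begin{proof}
To compute $\M(S)$, the players other than $i$ simulate $A$ with $v_i(T)=H\cdot|T\cap S|$. If $\M(S)=\infty$ then $i$ does not win a superset of $S$. If $\M(S)<\infty$ then the profit from $S$ exceeds $H(|S|-1)$, so he does win a superset of $S$. All these supersets have the same value, so he wins a cheapest one and pays $\M(S)$.
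\end{proof}

\section{Finding the Menu: $cc(A)\leq tie(A)+poly(tax(A),price(A),n)$}\label{sec-menu}

\begin{theorem}[menu reconstruction]\label{thm-menu}
Let $A$ be a truthful mechanism for any domain, and fix a player $i$. The other players can find the menu that they present to $i$ with $O(n^2\cdot tax(A)^3\cdot price(A)^2)$ bits of communication.
\end{theorem}

The proof uses bundles only as names for the entries of a menu, so it applies as is to an arbitrary set of alternatives.

\subsection{Part 1: Searching Among Disjoint Boxes}

\begin{lemma}[after \cite{AUY83,Y91}]\label{lemma-boxes}
Suppose that $k$ players share a list of at most $N$ pairwise disjoint boxes, where $N\geq2$. With $O(k^2\log^2N)$ bits they can find the box that contains their input $(x_1,\ldots,x_k)$, or learn that there is none.
\end{lemma}
\begin{proof}
Say that player $j$ \emph{separates} the boxes $R=R_1\times\cdots\times R_k$ and $R'=R'_1\times\cdots\times R'_k$ if $R_j\cap R'_j=\emptyset$. Any two disjoint boxes are separated by some player. When $L\geq2$ boxes remain in the list, call one of them \emph{good for $j$} if $j$ separates it from at least $\frac{L-1}{k}\geq\frac{L}{2k}$ of the others. By the pigeonhole principle, every remaining box is good for some player.

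In each round, every player $j$ names a remaining box $R$ that is good for him and has $x_j\in R_j$, or passes if there is none. If everyone passes, then no remaining box contains the input. Otherwise, take the first box that was named, say by player $j$, and delete all boxes that $j$ separates from it. None of them contains the input.

A round costs $O(k\log N)$ bits and deletes at least a $\frac1{2k}$ fraction of the list. After $O(k\log N)$ rounds at most one box remains, and the players check it with $k$ more bits.
\end{proof}

\subsection{Part 2: The Protocol}

Let $t=\lfloor\log_2|U^i|\rfloor$ and $p=price(A)$. If there is only one menu there is nothing to do, so assume that $t,p\geq1$. Call a menu $\M$ \emph{exposed} in a set of menus $U\ni\M$ if there is a set $P_\M$ of at most $t$ bundles such that no other menu in $U$ agrees with $\M$ on all of $P_\M$.

For intuition, think of the menus as the zero vector together with many unit vectors. Each unit vector is exposed, since one coordinate identifies it. The zero vector is not, but it becomes exposed once the unit vectors are ruled out.

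The protocol runs in phases $r=0,1,2,\ldots$ among the players other than $i$. Phase $r$ starts with a commonly known box $X_r$ that contains the true profile $v_{-i}$, where $X_0$ is the set of all profiles. Let $U_r$ be the set of menus presented by the profiles in $X_r$, so that $U_0=U^i$.
\begin{enumerate}
\item\label{step-list} For each $\M$ that is exposed in $U_r$, consider the protocol that computes the prices of the bundles in $P_\M$ one after the other. Its transcripts partition $X_r$ into at most $2^{tp}$ boxes. List the boxes in which all the computed prices agree with $\M$, and label them $\M$. This step uses no communication.
\item\label{step-search} Apply Lemma~\ref{lemma-boxes} to the whole list. If some box contains $v_{-i}$, output its label and stop.
\item Otherwise, let $X_{r+1}$ be the box of all profiles in $X_r$ that yield the transcript just seen in Step~\ref{step-search}.
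\end{enumerate}

By the choice of $P_\M$, the boxes labeled $\M$ partition the set of profiles in $X_r$ that present $\M$. Hence the listed boxes are pairwise disjoint, as Lemma~\ref{lemma-boxes} requires, and any output is correct. Moreover, Step~\ref{step-search} gives a negative answer on every profile in $X_{r+1}$, so none of these profiles lies in a listed box. Therefore:
\begin{equation}\label{eq-peel}
U_{r+1}\subseteq U_r,\quad\text{and no menu in $U_{r+1}$ is exposed in $U_r$.}
\end{equation}

\subsection{Part 3: There are Few Phases}

\begin{claim}\label{claim-doubling}
Suppose that phase $r\leq t+1$ is reached. For every $\M\in U_r$ and every set $P$ of at most $t+1-r$ bundles, at least $2^r$ menus in $U_0$ agree with $\M$ on $P$.
\end{claim}
\begin{proof}
We use induction on $r$. For $r=0$, take $\M$ itself. If $r\geq1$ then $|P|\leq t$. By \eqref{eq-peel}, $\M$ belongs to $U_{r-1}$ and is not exposed there, so some other menu $\M'\in U_{r-1}$ agrees with $\M$ on $P$. Choose $S$ with $\M(S)\neq\M'(S)$. By induction, at least $2^{r-1}$ menus agree with $\M$ on $P\cup\{S\}$, and at least $2^{r-1}$ menus agree with $\M'$ on $P\cup\{S\}$. The two groups are disjoint because they price $S$ differently, and both agree with $\M$ on $P$.
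\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-menu}]
If phase $t+1$ were reached, then Claim~\ref{claim-doubling}, applied to the true menu and $P=\emptyset$, would give $|U_0|\geq2^{t+1}$. This contradicts the choice of $t$. So the protocol stops within $t+1$ phases. Each phase lists at most $2^{t+1}\cdot2^{tp}$ boxes, and by Lemma~\ref{lemma-boxes} it costs $O(n^2t^2p^2)$ bits.
\end{proof}

\subsection{The Characterization}

\begin{theorem}\label{thm-main}
Let $A$ be truthful for a class that contains the XOS valuations, for example for general valuations. Then
$$
\frac{tax(A)+price(A)+tie(A)}{3}\;\leq\; cc(A)\;\leq\; tie(A)+O\big(n^3\cdot tax(A)^3\cdot price(A)^2\big).
$$
The upper bound holds for every domain.
\end{theorem}
\begin{proof}
Theorem~\ref{thm-tax} gives $tax(A)\leq cc(A)$, and Proposition~\ref{prop-price} gives $price(A)\leq cc(A)$. Also $tie(A)\leq cc(A)$, since a protocol for $A$ finds the allocation without being told the menus. Averaging gives the lower bound.

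For the upper bound, find all $n$ menus by Theorem~\ref{thm-menu}. Communication is public, so everyone now knows them, and $tie(A)$ further bits determine the allocation. The payments are then read off the menus.
\end{proof}

Substituting the bounds of Section~\ref{sec-tax} into Theorem~\ref{thm-menu} gives the statement used in \cite[Theorem 2.7]{RTWZ24}, now also for XOS valuations and with no dependence on $m$:

\begin{corollary}
If $A$ is truthful for a class that contains the XOS valuations, then the other players can find the menu of player $i$ with $O(n^2\cdot cc(A)^5)$ bits.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AUY83} A.~V. Aho, J.~D. Ullman, and M.~Yannakakis. On notions of information transfer in VLSI circuits. In \emph{STOC}, 1983.

\bibitem{AKSW20} S.~Assadi, H.~Khandeparkar, R.~R. Saxena, and S.~M. Weinberg. Separating the communication complexity of truthful and non-truthful combinatorial auctions. In \emph{STOC}, 2020. arXiv:2011.07414.

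\bibitem{D16} S.~Dobzinski. Computational efficiency requires simple taxation. In \emph{FOCS}, 2016. arXiv:1604.01971.

\bibitem{DR21} S.~Dobzinski and S.~Ron. The communication complexity of payment computation. In \emph{STOC}, 2021. arXiv:2012.14623.

\bibitem{GK95} S.~A. Goldman and M.~J. Kearns. On the complexity of teaching. \emph{J. Comput. Syst. Sci.}, 50(1), 1995.

\bibitem{H79} P.~J. Hammond. Straightforward individual incentive compatibility in large economies. \emph{Review of Economic Studies}, 46(2), 1979.

\bibitem{KNSW94} M.~Karchmer, I.~Newman, M.~Saks, and A.~Wigderson. Non-deterministic communication complexity with few witnesses. \emph{J. Comput. Syst. Sci.}, 49(2), 1994.

\bibitem{KN97} E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem{L88} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2(4), 1988.

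\bibitem{RTWZ24} S.~Ron, C.~Thomas, S.~M. Weinberg, and Q.~Zhang. Communication separations for truthful auctions: Breaking the two-player barrier. In \emph{FOCS}, 2024. arXiv:2409.08241.

\bibitem{Y91} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. Syst. Sci.}, 43(3), 1991.

\bibitem{ZLHZ11} S.~Zilles, S.~Lange, R.~Holte, and M.~Zinkevich. Models of cooperative teaching and learning. \emph{J. Mach. Learn. Res.}, 12, 2011.

\end{thebibliography}

\appendix

\section{Standard Definitions and Facts}\label{app-formal}

\paragraph{Valuations.} A valuation is \emph{additive} if the value of a bundle is the sum of the values of its items. It is \emph{submodular} if the marginal value $v(S\cup\{j\})-v(S)$ of an item $j\notin S$ does not increase as $S$ grows. It is \emph{XOS} if it is a maximum of additive valuations, and \emph{subadditive} if always $v(S\cup T)\leq v(S)+v(T)$. Each of these classes is contained in the next. \emph{General} valuations are all the monotone valuations with $v(\emptyset)=0$.

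\paragraph{Protocols.} Protocols are deterministic. Each player sees only his own input, all bits are public, and the transcript determines the next speaker and the output \cite{KN97}. A $c$-bit protocol is thus a binary tree of depth at most $c$, with at most $2^c$ leaves. Each bit restricts only the input of its sender, so the inputs in a box that reach a given leaf again form a box.

\paragraph{The taxation principle.} Fix $v_{-i}$. Two valuations of $i$ that win the same bundle pay the same amount, or one would imitate the other. So the minimum that defines $\M(S)$ is over finitely many payments. Suppose that $v_i$ wins $S_i$ and pays $p_i$. For any $S$ with $\M(S)<\infty$, player $i$ could instead win a superset of $S$ for $\M(S)$. Truthfulness and the monotonicity of $v_i$ then give $v_i(S_i)-p_i\geq v_i(S)-\M(S)$. By definition $\M(S_i)\leq p_i$, and taking $S=S_i$ shows that equality holds. Thus $i$ pays $\M(S_i)$, and $S_i$ maximizes $v_i(S)-\M(S)$.

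\paragraph{Conventions.} Monotone menus and the normalization $\M(\emptyset)=0$ are the conventions of \cite[Appendix A.3]{D16}. The normalization shifts the payment of $i$ by an amount that depends only on $v_{-i}$, which does not affect incentives. As in \cite[Appendix A.4.1]{D16}, the domain includes valuations that are larger than the prices. Every value used in Section~\ref{sec-tax} is an integer or an integer plus a price, and is at most $2^mH$.

\section{Submodular Valuations: The Factor $d$ is Needed}\label{app-submodular}

\begin{proposition}
Let $m$ be divisible by $4$ and let $N=\binom{m/2}{m/4}$. There is a two-player mechanism $A$, truthful for submodular valuations, with $cc(A)=O(m)$, $d=O(N)$ and $tax(A)\geq N$.
\end{proposition}
\begin{proof}
Group the items into $m/2$ pairs, and let $S_1,\ldots,S_N$ be the unions of $m/4$ pairs. Alice receives nothing and pays nothing. Her valuation defines a string $x\in\{0,1\}^N$, where $x_a=1$ if and only if she values $S_a$ at $m$. Every string arises from a submodular valuation: take $\min(2|S|,m)$ and lower it by $1$ on each $S_a$ with $x_a=0$. The marginal values are then $2$ at sets of size below $\frac m2-1$, in $\{1,2\}$ at size $\frac m2-1$, in $\{0,1\}$ at size $\frac m2$, and $0$ at larger sets.

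Bob, whose valuation is $v$, gets a most profitable one among the following offers:
\begin{itemize}[noitemsep]
\item the empty bundle, for $0$;
\item each $S_a$, for $2ma+x_a$;
\item each $S_a\cup\{j\}$ with $j\notin S_a$, for $2ma+2$.
\end{itemize}
This is truthful however ties are broken. The only offers that contain $S_a$ are $S_a$ and the bundles $S_a\cup\{j\}$. So an additive Bob with huge values for the items of $S_a$, and zero for the rest, wins $S_a$. Its price in the menu is therefore $2ma+x_a$, and there are at least $2^N$ menus.

It remains to find a best offer with $O(m)$ bits. Call $a$ \emph{saturated} if $v(S_a\cup\{j\})-v(S_a)<2$ for all $j\notin S_a$. If $a$ is not saturated, then some $S_a\cup\{j\}$ is at least as profitable as $S_a$, whatever $x_a$ is. If $a$ is saturated, then submodularity gives $v(M)<v(S_a)+m$. In this case $S_a$ is more profitable than every $S_b$ with $b>a$, since $S_b$ costs at least $2m-1$ more.

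Hence, among $S_1,\ldots,S_N$, Bob needs to consider only the one with the least saturated index $a$, if there is one. He sends $a$ and Alice replies with $x_a$. Bob then names a best offer among $\emptyset$, this $S_a$, and the bundles $S_b\cup\{j\}$. All their prices are now public, so the transcript also determines his payment.
\end{proof}

\end{document}
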